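\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hn}{\mathbb{H}^n}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tanm}{Tan}

\begin{document}
\title[Riesz transforms and flat tangent measures]{Riesz transforms and flat tangent measures in the Heisenberg group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chousionis and Mattila proved that if a measure in the Heisenberg group has positive and finite $s$-densities and finite maximal $s$-Riesz transforms almost everywhere, then $s$ is an integer and at almost every point some tangent measure is a Haar measure of a homogeneous subgroup. We give a short proof. In a smallest vertical subgroup carrying a tangent measure, every point lies on the same vertical line as its nearest points in the support. This property leads directly to the required subgroup.
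\end{abstract}

\maketitle

\section{Introduction}

This note concerns the restrictions that bounded Riesz transforms place on a lower dimensional measure in the Heisenberg group $\hn$. We begin with the Euclidean background, where the model class of measures is the following.

\begin{df}
Let $s>0$. A Radon measure $\mu$ is \emph{$s$-AD-regular} if $\mu(B(x,r))/r^s$ stays between two positive constants as $x$ ranges over the support $\spt\mu$ and $0<r<\diam(\spt\mu)$.
\end{df}

Suppose that $\mu$ is a non-zero $s$-AD-regular measure in $\R^n$ and that the singular integral with kernel $x/|x|^{s+1}$ is bounded in $L^2(\mu)$. Then $s$ is an integer, by a theorem of Vihtil\"a \cite{V}. Moreover, $\mu$ has flat tangent measures almost everywhere; see \cite{MPa} and \cite[Proposition 11.3]{M3}. The stronger conclusion of uniform rectifiability was reached in \cite{MMV} for $s=1$ and in \cite{NTV} for $s=n-1$, and the preprint \cite{O} announces the remaining cases.

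Chousionis and Mattila \cite{CM} obtained the integrality of $s$ and the existence of flat tangent measures in $\hn$. Their result is Theorem \ref{mthm} below, and our purpose is to prove it more simply. We know of no proof other than the original one. The recent rectifiability results of Hoffman and Jaye \cite{HJ} assume that a whole class of singular integrals is bounded.

The proof in \cite{CM} descends along a chain of iterated tangent measures, first through vertical subgroups and then through horizontal subspaces. Each step blows up at a touching point, derives a cone condition from a sequence of disjoint balls, and blows up again. The horizontal and vertical components of the kernel have separate estimates, and a further argument deals with horizontal subspaces that are not subgroups. We replace all this by three observations.
\begin{enumerate}
\item The set of tangent measures at a typical point is invariant under moving the base point (Lemma \ref{move}). So estimates are needed only at the origin, where they follow at once from the hypotheses.
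\item If a component of the kernel has bounded truncated integrals and an integrable positive part, then it is absolutely integrable. It therefore vanishes on the support of every blow-up (Lemma \ref{side}). This covers all components together and needs no cones.
\item In a smallest vertical subgroup carrying a tangent measure, nearest points are always reached vertically (Lemma \ref{near}). If the support does not fill that subgroup, this property shows that one blow-up fills its horizontal part, and also that this part is a subgroup. The horizontal descent and the non-subgroup case both disappear.
\end{enumerate}

Several ingredients are borrowed. Lemma \ref{move} is due to Preiss \cite{P}, and to Mattila \cite{M2} in metric groups; we include a proof along their lines. Touching balls and the choice of a least dimension are familiar from proofs of Marstrand's density theorem, see \cite[Chapter 14]{M1}, and touching balls were combined with Riesz kernels in \cite{MPa,V}. The summability of the Euclidean Riesz kernel on one side of a touching point is used by Tolsa \cite[Section 3]{T}. The expansion of the norm in Lemma \ref{near} and the final blow-up at a Lebesgue point are as in \cite{CM}. No result of \cite{CM} is assumed.

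\section{Notation and preliminaries}

We write the points of $\hn=\R^{2n}\times\R$ as $p=(p',p_{2n+1})$. The product is
\begin{gather*}
p\cdot q=\big(p'+q',\ p_{2n+1}+q_{2n+1}+A(p',q')\big),\\
A(z,w)=-2\sum_{i=1}^n(z_iw_{i+n}-z_{i+n}w_i),
\end{gather*}
so that $p^{-1}=-p$. The dilations, the norm and the left invariant metric are
$$\delta_r(p)=(rp',r^2p_{2n+1}),\qquad \|p\|=\big(|p'|^4+p_{2n+1}^2\big)^{1/4},\qquad d(p,q)=\|p^{-1}\cdot q\|.$$
Balls $B(p,r)$ are closed, and $B(r)=B(0,r)$. Hausdorff measures $\HH^s$ and Hausdorff dimension refer to $d$.

A \emph{homogeneous subgroup} is a closed subgroup preserved by all $\delta_r$. Each linear subspace $L\subset\R^{2n}$ gives the \emph{vertical} homogeneous subgroup
$$V_L=L\times\R,$$
of Hausdorff dimension $\dim L+2$. If $A$ vanishes on $L\times L$, then $L\times\{0\}$ is also a homogeneous subgroup, of Hausdorff dimension $\dim L$. As in \cite{CM}, $\HH(n,m)$ is the set of Haar measures of the homogeneous subgroups $V$ of Hausdorff dimension $m$. These are the measures $c\,\HH^m\lfloor V$ with $c>0$.

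\begin{df}
The components of the \emph{$s$-Riesz kernel} are
$$R_{s,i}(p)=\frac{p_i}{\|p\|^{s+1}}\quad(1\le i\le 2n),\qquad R_{s,2n+1}(p)=\frac{p_{2n+1}}{\|p\|^{s+2}}.$$
Each of them satisfies $R_{s,i}\circ\delta_r=r^{-s}R_{s,i}$.
\end{df}

Radon measures carry the weak topology defined by the compactly supported continuous functions. It is separable and metrizable, and a sequence that is bounded on each ball has a convergent subsequence. We also use two standard facts about a non-zero Radon measure $\lambda$ on $\hn$.
\begin{enumerate}
\item[(A)] (\cite[Section 3.4]{HKST}) If $\limsup_{r\to0}\lambda(B(p,2r))/\lambda(B(p,r))<\infty$ for $\lambda$ a.e.\ $p$, and $f\in L^1_{\mathrm{loc}}(\lambda)$, then for $\lambda$ a.e.\ $p$,
$$\int_{B(p,r)}|f-f(p)|\,d\lambda=o\big(\lambda(B(p,r))\big)\quad\text{as }r\to0.$$
\item[(B)] (\cite[Chapter 1]{DS}) If $\lambda$ is $s$-AD-regular and its support is not a single point, then $\lambda=f\,\HH^s\lfloor\spt\lambda$ with $f$ between two positive constants. In particular, $\spt\lambda$ has Hausdorff dimension $s$.
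\end{enumerate}

Fix $s>0$. For $a\in\hn$ and $r>0$, put $T_{a,r}(p)=\delta_{1/r}(a^{-1}\cdot p)$ and
$$\mu_{a,r}=r^{-s}\,T_{a,r\#}\mu,$$
where $\#$ denotes the image measure. For fixed $r$, the map $(\mu,a)\mapsto\mu_{a,r}$ is continuous. Since the dilations are automorphisms,
\begin{equation}\label{comp}
(\mu_{a,r})_{x,\rho}=\mu_{b,\rho r}\qquad\text{whenever } x=T_{a,r}(b).
\end{equation}

\begin{df}
The set $\tanm(\mu,a)$ of \emph{tangent measures} consists of the non-zero limits of sequences $c_jT_{a,r_j\#}\mu$ with $c_j>0$ and $r_j\to0$. We write $\TT(\mu,a)$ for the set of all limits of sequences $\mu_{a,r_j}$ with $r_j\to0$.
\end{df}

The set $\TT(\mu,a)$ is closed, and its non-zero elements belong to $\tanm(\mu,a)$.

\begin{lm}\label{move}
Let $\mu$ be a Radon measure on $\hn$ such that, for $\mu$ a.e.\ $a$,
\begin{equation}\label{dens}
0<\liminf_{r\to0}\frac{\mu(B(a,r))}{r^s}\le\limsup_{r\to0}\frac{\mu(B(a,r))}{r^s}<\infty.
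\end{equation}
Then $\mu$ a.e.\ $a$ has the following property: if $\nu\in\TT(\mu,a)$, $x\in\spt\nu$ and $\rho>0$, then $\nu_{x,\rho}\in\TT(\mu,a)$.
\end{lm}

\begin{proof}
For $U$ in a countable base of the weak topology and $m=1,2,\dots$, consider the closed set
$$F_{U,m}=\{p\in\hn:\mu_{p,r}\notin U\text{ for all }0<r<1/m\}.$$
By (A) and \eqref{dens}, $\mu$ a.e.\ $a$ satisfies $\mu(B(a,r)\setminus F)=o(r^s)$ for each of these sets $F$ that contains $a$. Fix such a point $a$, and let $\nu=\lim\mu_{a,r_j}$ with $r_j\to0$, $x\in\spt\nu$ and $\rho>0$.

If $\nu_{x,\rho}\notin\TT(\mu,a)$, there are $U\ni\nu_{x,\rho}$ and $m$ such that $a\in F:=F_{U,m}$. By the choice of $a$, also $(\mu\lfloor F)_{a,r_j}\to\nu$. As $x\in\spt\nu$, there are thus points $a_j\in F$ with $x_j:=T_{a,r_j}(a_j)\to x$. Now \eqref{comp} gives
$$\mu_{a_j,\rho r_j}=(\mu_{a,r_j})_{x_j,\rho}\to\nu_{x,\rho}\in U.$$
For large $j$ this contradicts $a_j\in F$.
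\end{proof}

\section{Flat tangent measures and $s$-Riesz transforms}

\begin{thm}[Chousionis and Mattila]\label{mthm}
Let $0<s<2n+2$ and let $\mu$ be a non-zero Radon measure on $\hn$. Suppose that $\mu$ a.e.\ $a\in\hn$ satisfies \eqref{dens} and
\begin{equation}\label{max}
\sup_{0<\e<1}\left|\int_{B(a,1)\setminus B(a,\e)}R_{s,i}(a^{-1}\cdot q)\,d\mu q\right|<\infty,\qquad i=1,\dots,2n+1.
\end{equation}
Then
\begin{enumerate}
\item[(i)] $s\in\{1,\dots,2n+1\}$,
\item[(ii)] $\tanm(\mu,a)\cap\HH(n,s)\neq\emptyset$ for $\mu$ a.e.\ $a\in\hn$.
\end{enumerate}
\end{thm}

In \cite{CM} the bound \eqref{max} is stated, equivalently, for the norm of the vector of these $2n+1$ integrals. It holds when the maximal $s$-Riesz transforms are bounded in $L^2(\mu)$, as one sees by applying them to characteristic functions of large balls.

For the proof, fix a point $a$ at which \eqref{dens}, \eqref{max} and the conclusion of Lemma \ref{move} hold, and write $\TT=\TT(\mu,a)$. We first pass the hypotheses to the limit.

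\begin{lm}\label{origin}
The set $\TT$ is non-empty and compact. There is $C<\infty$ such that for all $\nu\in\TT$, $0<\e<\rho$ and $i=1,\dots,2n+1$,
\begin{equation}\label{bounds}
\rho^s/C\le\nu(B(\rho))\le C\rho^s,\qquad \left|\int_{B(\rho)\setminus B(\e)}R_{s,i}\,d\nu\right|\le C.
\end{equation}
\end{lm}

\begin{proof}
By \eqref{dens} and weak compactness, $\TT\ne\emptyset$. Let $\nu=\lim\mu_{a,r_j}$ with $r_j\to0$. If the spheres of radii $\e$ and $\rho$ about $0$ are $\nu$-null, then
\begin{align*}
\nu(B(\rho))&=\lim_{j\to\infty}r_j^{-s}\mu(B(a,\rho r_j)),\\
\int_{B(\rho)\setminus B(\e)}R_{s,i}\,d\nu&=\lim_{j\to\infty}\int_{B(a,\rho r_j)\setminus B(a,\e r_j)}R_{s,i}(a^{-1}\cdot q)\,d\mu q.
\end{align*}
So \eqref{bounds} follows from \eqref{dens} and \eqref{max} for these radii. Only countably many radii were excluded, and they are recovered by right continuity. Finally, $\TT$ is closed and uniformly bounded on each ball, hence compact.
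\end{proof}

In particular, $\TT\subset\tanm(\mu,a)$, and every $\nu\in\TT$ has $0\in\spt\nu$ and $\nu(\{0\})=0$. Applying \eqref{bounds} to $\nu_{x,1}\in\TT$ for $x\in\spt\nu$, we also see that $\nu$ is $s$-AD-regular.

The next lemma is the only place where the bound on the singular integrals is used.

\begin{lm}\label{side}
Let $\ell(y)$ be a linear function either of $y'$, in which case put $k=1$, or of $y_{2n+1}$, in which case put $k=2$. Suppose that $\nu\in\TT$, $\spt\nu\subset V_L$ and, for some $M>0$,
$$\ell(y)\le M\|y\|^{k+1}\qquad\text{for all }y\in\spt\nu\cap B(1).$$
Then there is $\sigma\in\TT$ with $\spt\sigma\subset V_L\cap\ker\ell$.
\end{lm}

\begin{proof}
The function $K(y)=\ell(y)/\|y\|^{s+k}$ is a linear combination of the $R_{s,i}$. Its positive part satisfies $K^+(y)\le M\|y\|^{1-s}$ for $\nu$ a.e.\ $y\in B(1)$. Summing over dyadic annuli with the first bound in \eqref{bounds}, we get $\int_{B(1)}K^+d\nu<\infty$. Since $|K|=2K^+-K$, the second bound in \eqref{bounds} and monotone convergence give
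$$\int_{B(1)}|K|\,d\nu<\infty.$$
Hence for every $\rho>0$, as $r\to0$,
$$\int_{B(\rho)}|\ell|\,d\nu_{0,r}=r^{-s-k}\int_{B(\rho r)}|\ell|\,d\nu\le\rho^{s+k}\int_{B(\rho r)}|K|\,d\nu\to0.$$
The measures $\nu_{0,r}$ belong to $\TT$ and are supported in $V_L$. By compactness they converge to some $\sigma\in\TT$ along a sequence $r_j\to0$. Then $\spt\sigma\subset V_L$ and $\int|\ell|\,d\sigma=0$.
\end{proof}

From now on, let $L\subset\R^{2n}$ be a linear subspace \emph{of least dimension} for which
$$\TT_L=\{\nu\in\TT:\spt\nu\subset V_L\}$$
is non-empty. It exists because $V_{\R^{2n}}=\hn$. As $V_L$ is a subgroup, $\nu\in\TT_L$ and $b\in\spt\nu$ imply $\nu_{b,1}\in\TT_L$. Bounded closed sets are compact, so every point of $\hn$ has at least one nearest point in $\spt\nu$ with respect to $d$.

\begin{lm}\label{near}
Let $\nu\in\TT_L$ and $c\in V_L$. If $b$ is a point of $\spt\nu$ nearest to $c$, then $b'=c'$.
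\end{lm}

\begin{proof}
After replacing $\nu$ by $\nu_{b,1}$ and $c$ by $b^{-1}\cdot c$, we have $b=0$ and must show that $c'=0$. For $y\in B(1)$, using $|y'|\le\|y\|$ and $|y_{2n+1}|\le\|y\|^2$, we expand
\begin{equation}\label{expand}
\begin{split}
d(c,y)^4&=|y'-c'|^4+\big(y_{2n+1}-c_{2n+1}-A(c',y')\big)^2\\
&=\|c\|^4-\ell(y)+O(\|y\|^2),
\end{split}
\end{equation}
where
$$\ell(y)=4|c'|^2\langle c',y'\rangle-2c_{2n+1}A(c',y').$$
On $\spt\nu$ we have $d(c,y)\ge\|c\|$, so Lemma \ref{side} applies with $k=1$. Thus some measure in $\TT$ is supported in $V_L\cap\ker\ell$, which is again a vertical subgroup. By the minimality of $L$, the function $\ell$ vanishes on $V_L$. In particular, $0=\ell(c)=4|c'|^4$.
\end{proof}

\begin{pr}\label{group}
Some measure in $\TT$ has support $V_L$, or else $L\times\{0\}$ is a subgroup and some measure in $\TT$ has support $L\times\{0\}$.
\end{pr}

\begin{proof}
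Take $\nu\in\TT_L$, and suppose that there is $c\in V_L\setminus\spt\nu$. Translating as before, we may assume that $0$ is a point of $\spt\nu$ nearest to $c$. By Lemma \ref{near}, $c=(0,\tau)$ with $\tau\neq0$. For $y\in\spt\nu$, the first line of \eqref{expand} now gives
$$0\le d(c,y)^4-\|c\|^4=\|y\|^4-2\tau y_{2n+1}.$$
Lemma \ref{side}, with $k=2$ and $\ell(y)=2\tau y_{2n+1}$, yields $\sigma\in\TT_L$ with $\spt\sigma\subset L\times\{0\}$.

Let $z\in L$. By Lemma \ref{near}, the point of $\spt\sigma$ nearest to $(z,1)$ can only be $(z,0)$. Hence $\spt\sigma=L\times\{0\}$. It follows also that for each $w\in L$ the function
$$h\mapsto d\big((z,1),(z+hw,0)\big)^4=h^4|w|^4+\big(1+hA(z,w)\big)^2,\qquad h\in\R,$$
has its minimum at $h=0$. Its derivative there is $2A(z,w)$. So $A$ vanishes on $L\times L$, and $L\times\{0\}$ is a subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
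By Proposition \ref{group}, there is $\nu\in\TT$ whose support is a homogeneous subgroup $V$, equal to $V_L$ or to $L\times\{0\}$. The measure $\nu$ is $s$-AD-regular and $\nu(\{0\})=0$. By (B), $s$ is therefore the Hausdorff dimension of $V$, which is an integer. This proves (i).

Again by (B), $\nu=f\lambda$, where $\lambda=\HH^s\lfloor V$ and $f$ lies between two positive constants. Since $V$ is a homogeneous subgroup, $\lambda_{x,r}=\lambda$ for all $x\in V$ and $r>0$. Use (A) to choose a Lebesgue point $x\in V$ of $f$ with respect to $\lambda$. For every $\rho>0$, the total variation of $\nu_{x,r}-f(x)\lambda$ on $B(\rho)$ equals
$$r^{-s}\int_{B(x,\rho r)}|f-f(x)|\,d\lambda,$$
which tends to $0$ with $r$. The measures $\nu_{x,r}$ belong to the closed set $\TT$, so $f(x)\lambda\in\TT\subset\tanm(\mu,a)$. As $f(x)\lambda\in\HH(n,s)$, and $a$ was any point outside a $\mu$-null set, this proves (ii).
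\end{proof}

\begin{thebibliography}{HKST}

\bibitem[CM]{CM} V. Chousionis and P. Mattila, \emph{Singular integrals on Ahlfors-David regular subsets of the Heisenberg group}, J. Geom. Anal. 21 (2011), 56--77; arXiv:0909.0165.

\bibitem[DS]{DS} G. David and S. Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem[HKST]{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev Spaces on Metric Measure Spaces}, Cambridge University Press, 2015.

\bibitem[HJ]{HJ} J. Hoffman and B. Jaye, \emph{On singular integrals and quantitative rectifiability in parabolic space and the Heisenberg group}, arXiv:2510.26934.

\bibitem[M1]{M1} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[M2]{M2} P. Mattila, \emph{Measures with unique tangent measures in metric groups}, Math. Scand. 97 (2005), 298--308.

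\bibitem[M3]{M3} P. Mattila, \emph{Rectifiability; a survey}, arXiv:2112.00540.

\bibitem[MMV]{MMV} P. Mattila, M. S. Melnikov and J. Verdera, \emph{The Cauchy integral, analytic capacity, and uniform rectifiability}, Ann. of Math. 144 (1996), 127--136.

\bibitem[MPa]{MPa} P. Mattila and P. V. Paramonov, \emph{On geometric properties of harmonic $\mathrm{Lip}_1$-capacity}, Pacific J. Math. 171 (1995), 469--491.

\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014), 237--321.

\bibitem[O]{O} OpenAI, \emph{Riesz transforms and uniform rectifiability in higher codimension}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[P]{P} D. Preiss, \emph{Geometry of measures in $\R^n$: distribution, rectifiability, and densities}, Ann. of Math. 125 (1987), 537--643.

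\bibitem[T]{T} X. Tolsa, \emph{Uniform measures and uniform rectifiability}, J. London Math. Soc. 92 (2015), 1--18; arXiv:1310.0658.

\bibitem[V]{V} M. Vihtil\"a, \emph{The boundedness of Riesz $s$-transforms of measures in $\R^n$}, Proc. Amer. Math. Soc. 124 (1996), 3797--3804.

\end{thebibliography}

\end{document}
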